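\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{titlesec}

\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inn}{Inn}

\begin{document}

\title{Circle preserving maps of self dual symmetric $R$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a self dual symmetric $R$-space of dimension at least two. Salvai proved that a diffeomorphism of $M$ sending circles into circles belongs to the big transformation group $G$. We study arbitrary maps with this property, assuming neither continuity, injectivity nor surjectivity. The map may be defined only on a domain of $M$, take values in another self dual symmetric $R$-space, and be tested only on an open family of arcs. We show that it is induced by a homomorphism of Lie algebras, unless its image lies in a circle or one of its fibers is somewhere dense. For a map of $M$ into itself, we give a condition on the image alone which is necessary and sufficient for the map to be in $G$; in particular, surjectivity suffices. For spheres, this removes a hypothesis from a theorem of Gibbons and Luo. Examples show that the conditions are sharp.
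\end{abstract}

\section{Introduction}

Burstall, Donaldson, Pedit and Pinkall \cite{BP} extended the notion of circle from the conformal sphere to all self dual symmetric $R$-spaces. Salvai \cite{Salvai} showed that the diffeomorphisms of such a space which preserve circles are the elements of its big transformation group. His proof differentiates the map and applies a theorem of Gindikin and Kaneyuki \cite{GK} on generalized conformal structures. But sending circles into circles is a matter of incidence only, so one may ask what it implies for a completely arbitrary map.

For spheres the question has a long history. Carath\'{e}odory \cite{Cara} treated injective maps of plane domains without assuming continuity, and Gibbons and Webb \cite{GW} dropped injectivity. Gibbons and Luo \cite{GL1, GL2} proved that a map of $S^{n}$ into itself sending circles into circles is a M\"{o}bius transformation under two hypotheses: every hypersphere misses at least two points of the image, and there is a $2$-sphere whose image is not contained in the union of a circle and a point.

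In higher rank, the classical spaces are examples of chain geometries, whose morphisms have been described by means of Jordan homomorphisms; see \cite{Herzer, BH, Bibik}, and \cite{Herget} for quadrics. A morphism is defined on the whole space and is required to keep opposite points opposite. For such maps of classical spaces, Theorem \ref{local} below should be regarded as essentially known. Bijections preserving opposition in both directions have been studied for spherical buildings in \cite{KVM}.

In Theorem \ref{local} we deal with arbitrary maps from a domain of one self dual symmetric $R$-space to another, which are only assumed to respect an open family of arcs of circles. The proof is the same for all the spaces, including the exceptional ones, and does not use \cite{GK}. Open families of lines were considered by Shiffman \cite{Shiffman} in projective geometry, for continuous injective maps. In Theorem \ref{image} we show that the image alone decides whether a circle preserving map of $M$ into itself belongs to the big transformation group. For spheres, it says that the second hypothesis of Gibbons and Luo is superfluous.

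\subsection{Self dual symmetric $R$-spaces and their circles}

Let $\g$ be a real simple Lie algebra with adjoint group $\Inn(\g)$. We write $e^{x}$ for $\exp(\ad_{x})$. A \emph{symmetric $R$-space} $M$ is an $\Inn(\g)$-orbit of proper parabolic subalgebras $p$ whose nilradical $p^{\bot}$ is abelian. Two points $p,q\in M$ are \emph{opposite} if $\g=p\oplus q^{\bot}$, and $M$ is \emph{self dual} if it contains such a pair. By the \emph{sphere} $S^{n}$ we always mean the case $\g=so(1,n+1)$, in which any two distinct points are opposite.

Throughout, $M$ and $M'$ are self dual symmetric $R$-spaces, with Lie algebras $\g$ and $\g'$. We use the following facts from Sections 1, 2 and 4.1 of \cite{BP} (see also \cite{Salvai}).

\smallskip

(F1) The group $\Inn(\g)$ is transitive on ordered pairs $(p,q)$ of opposite points. Each pair has a \emph{characteristic element} $z=z(p,q)\in\g$, determined by the condition that $\ad_{z}$ equals $1$, $0$, $-1$ on $p^{\bot}$, $p\cap q$, $q^{\bot}$, respectively. These three subspaces span $\g$. The isotropy algebra at $p$ is $p$ itself.

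\smallskip

(F2) The set $\Omega_{q}$ of points opposite to $q$ is open and dense. For $p\in\Omega_{q}$, the map $y\mapsto e^{y}p$ is an analytic diffeomorphism $q^{\bot}\rightarrow\Omega_{q}$, which makes $\Omega_{q}$ an affine space over $q^{\bot}$. Two of its points are opposite exactly when their difference $y$ is \emph{prevalent}, that is, when $(\ad_{y})^{2}:p^{\bot}\rightarrow q^{\bot}$ is bijective.

\smallskip

(F3) Three pairwise opposite points $p$, $r=e^{y}p$ and $q$, where $y\in q^{\bot}$, determine the \emph{parametrized circle} $c:\R\cup\{\infty\}\rightarrow M$,
\[
c(t)=e^{ty}p,\qquad c(\infty)=q .
\]
Its image is called a \emph{circle}. Any three distinct points of it are pairwise opposite and determine the same circle, with a parametrization that differs from $c$ by a projective transformation of $\R\cup\{\infty\}$.

\smallskip

Thus two distinct circles share at most two points, any two opposite points lie on a circle, and the circles through $q$ are the lines of $\Omega_{q}$ with prevalent direction, completed by $q$. We identify the set of parametrized circles with an open subset of $M^{3}$ through $c\mapsto(c(0),c(1),c(\infty))$. Then $c(t)$ is analytic in $(c,t)$; near $t=\infty$ this is seen by changing $t$ into $1/t$.

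\subsection{Standard embeddings}

\noindent\textbf{Definitions.} Let $\rho:\g\rightarrow\g'$ be a homomorphism taking some characteristic element of $M$ to a characteristic element of $M'$. By Proposition \ref{standard} below, there is a unique map $\hat{\rho}:M\rightarrow M'$ such that
\begin{equation}
\rho\left(z(p,q)\right)=z\left(\hat{\rho}(p),\hat{\rho}(q)\right) \label{rhohat}
\end{equation}
for all opposite $p,q$. We call $\hat{\rho}$ a \emph{standard embedding}.

An \emph{arc} is a set $c([0,\infty])$, where $c$ is a parametrized circle. A family $\A$ of arcs is \emph{open} if the set of those $c$ with $c([0,\infty])\in\A$ is open.

\medskip

For instance, the arcs contained in an open set $U$ form an open family whose union is $U$. Smaller families are given in Section \ref{examples}.

\begin{theorem}
\label{local}Suppose that $\dim M\geq2$. Let $U$ be a nonempty connected open subset of $M$ and let $\A$ be an open family of arcs whose union is $U$. Let $f:U\rightarrow M'$ be any map sending each arc of $\A$ into a circle. Then the following are equivalent.

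\smallskip

\emph{a)} The map $f$ is the restriction of a standard embedding.

\smallskip

\emph{b)} The image of $f$ is not contained in a circle, and every fiber of $f$ is nowhere dense.

\smallskip

\emph{c)} There is a nonempty open subset of $U$ in which the preimage of every circle is nowhere dense.
\end{theorem}

The restriction on the dimension is necessary even for diffeomorphisms, since $S^{1}$ is itself a circle.

\subsection{The big transformation group}

The \emph{big transformation group} $G$ of $M$ consists of the automorphisms of $\g$ which map $M$ to itself. By (F1), this agrees with the definition in \cite{GK, Salvai}, and the standard embeddings of $M$ into $M$ are precisely the elements of $G$. We say that $f:M\rightarrow M'$ is \emph{circle preserving} if the image of each circle is contained in a circle.

\begin{theorem}
\label{image}Let $f:M\rightarrow M'$ be any circle preserving map.

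\smallskip

\emph{a)} Suppose that $M$ is not a sphere. Then $f$ is a standard embedding if and only if no point of $f(M)$ is opposite to all the other points of $f(M)$.

\smallskip

\emph{b)} Suppose that $M=S^{n}$ and $M'=S^{m}$, with $m\geq n\geq2$. Then $f$ is a standard embedding if and only if $f(M)$ is not contained in the union of an $(n-1)$-sphere and a point.
\end{theorem}

Taking $M'=M$, we get a characterization of $G$ for every $M$ of dimension at least two. In Section \ref{examples} we see that each set excluded in a), and each union as in b), is the image of a circle preserving map. We do not attempt to list the degenerate maps themselves, and we prove b) only for maps defined on the whole sphere.

\begin{corollary}
\label{cor}Suppose that $\dim M\geq2$. For a circle preserving map $f:M\rightarrow M$, the following are equivalent.

\smallskip

\emph{a)} The map $f$ belongs to $G$.

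\emph{b)} The map $f$ is surjective.

\emph{c)} The map $f$ is injective and its image is not contained in a circle.

\emph{d)} The map $f$ is continuous and its image is not contained in a circle.
\end{corollary}

\section{Preliminaries}

\subsection{Characteristic elements}

Notice that $z(q,p)=-z(p,q)$ and that
\begin{equation}
z(p,e^{u}q)=e^{u}z(p,q)=z(p,q)-u\qquad\text{for }u\in p^{\bot}. \label{move}
\end{equation}

\begin{lemma}
\label{bracket}If $p,r,q$ are pairwise opposite, then
\[
\left[\,z(p,q)-z(p,r),\ z(r,q)-z(p,q)\,\right]=2z(p,q).
\]
\end{lemma}

\noindent\textit{Proof.} Write $z=z(p,q)$ and $r=e^{y}p=e^{x}q$, with $y\in q^{\bot}$ and $x\in p^{\bot}$. By (\ref{move}), $z(p,r)=z-x$ and $z(r,q)=z+y$. Also by (\ref{move}), $z(r,q)-z(r,p)$ belongs to $r^{\bot}=e^{y}p^{\bot}$. Hence
\[
-x+2z+y=u+[y,u]+\tfrac{1}{2}[y,[y,u]]
\]
for some $u\in p^{\bot}$. Comparing components in the eigenspaces of $\ad_{z}$, we get $u=-x$ and $[x,y]=2z$. \hfill$\square$

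\begin{proposition}
\label{standard}Let $\rho:\g\rightarrow\g'$ be a homomorphism taking some characteristic element of $M$ to one of $M'$. Then there is a unique map $\hat{\rho}$ satisfying \emph{(\ref{rhohat})}. It is an analytic embedding, it maps circles onto circles, and two points are opposite if and only if their images are.
\end{proposition}

\noindent\textit{Proof.} Since $\rho e^{x}=e^{\rho x}\rho$, it follows from (F1) that each $\rho(z(p,q))$ equals $z(p',q')$ for a unique opposite pair $(p',q')$ in $M'$. The map $\rho$ is injective and respects the eigenspace decompositions, so
\[
\rho^{-1}(p')=p,\qquad\rho(p^{\bot})\subset(p')^{\bot}.
\]
Replacing $q$ by $e^{u}q$, with $u\in p^{\bot}$, replaces $p'$ by $e^{\rho u}p'=p'$. Thus $\hat{\rho}(p)=p'$ is a well defined injective map. Interchanging $p$ and $q$ gives $q'=\hat{\rho}(q)$, which proves (\ref{rhohat}). In particular, opposite points have opposite images. Moreover,
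\begin{equation}
\hat{\rho}(e^{y}p)=e^{\rho y}\hat{\rho}(p)\qquad\text{for }y\in q^{\bot}. \label{affine}
\end{equation}
So $\hat{\rho}:\Omega_{q}\rightarrow\Omega_{\hat{\rho}(q)}$ is affine and injective for each $q$. Therefore $\hat{\rho}$ is an analytic embedding taking circles onto circles. Finally, if $p,q$ are not opposite, then $p\cap q^{\bot}\neq0$, because the dimensions are complementary. Hence $\hat{\rho}(p)\cap\hat{\rho}(q)^{\bot}\neq0$. \hfill$\square$

\begin{lemma}
\label{nullline}If $M$ is not a sphere, then each $p\in M$ belongs to a set of pairwise nonopposite points having the cardinality of $\R$.
\end{lemma}

\noindent\textit{Proof.} Take $q$ opposite to $p$ and a maximal $\R$-diagonalizable abelian subalgebra $\mathfrak{a}$ containing $z=z(p,q)$. If $\dim\mathfrak{a}=1$, there are just two restricted roots, and so $\g\cong so(1,n+1)$. Hence $\dim\mathfrak{a}\geq2$. Order the roots so that $z$ is dominant. The highest root $\alpha$ has maximal length and $\alpha(z)=1$. Since $p^{\bot}$ and $q^{\bot}$ generate $\g$, there is another root $\beta$ with $\beta(z)=1$. Then $\beta-2\alpha$ is longer than $\alpha$, so it is not a root. Thus, for a root vector $y\neq0$ of $-\alpha$, the map $(\ad_{y})^{2}$ vanishes on the root space of $\beta$, and $y$ is not prevalent. The set $\{e^{ty}p\mid t\in\R\}$ is as required. \hfill$\square$

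\subsection{Maps sending segments into lines}

In this subsection $B$ is an open ball in $\R^{n}$, $n\geq2$, and $D$ is a nonempty open set of directions. A \emph{$D$-line} or \emph{$D$-segment} is one whose direction lies in $D$. The first lemma is our substitute for injectivity.

\begin{lemma}
\label{simplex}Let $g$ be a map from $B$ to any set, with nowhere dense fibers. Call $S\subset B$ \emph{saturated} if it contains each $D$-segment whose endpoints belong to $S$ and have distinct values.

\smallskip

\emph{a)} A saturated set which is dense in $B$ has interior points.

\emph{b)} There is a $D$-line $L$ such that $g$ takes at least three values on $L\cap B$.
\end{lemma}

\noindent\textit{Proof.} Let $S$ be dense in $B$. We choose points $a_{0},\dots,a_{n}$ and balls $B=B_{0}\supset\dots\supset B_{n}$ as follows. Given $B_{k}$, take $a_{k}\in S\cap B_{k}$. If $k<n$, take a ball $B_{k+1}\subset B_{k}$ which misses both the fiber through $a_{k}$ and the affine span of $a_{0},\dots,a_{k}$, and all of whose points are joined to $a_{k}$ by $D$-segments.

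Let $\Delta_{k}\subset B_{k}$ be the simplex with vertices $a_{k},\dots,a_{n}$. For $k<n$ it is the union of the segments from $a_{k}$ to the points of $\Delta_{k+1}$. These are $D$-segments with distinct values at the endpoints. By descending induction, every saturated set containing all the $a_{k}$ contains the $n$-dimensional simplex $\Delta_{0}$. This proves a).

If b) failed, every union of fibers would be saturated. Taking $S=B$, we would cover $\Delta_{0}$ with $n+1$ nowhere dense fibers, which is impossible. \hfill$\square$

\bigskip

A real function on an interval is \emph{fractional linear} if it has the form $(a\tau+b)/(c\tau+d)$, constants being allowed. This is a local property, invariant under projective changes of the parameter. A map into $\R^{m}$ is called fractional linear if its coordinates are. The passage to Cauchy's equation in the next proof is a classical device (cf.\ \cite{AM}).

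\begin{proposition}
\label{regular}Let $g:B\rightarrow\R^{m}$ be a map such that, for each $D$-line $L$ meeting $B$, the set $g(L\cap B)$ lies in a line whose preimage is nowhere dense.

\smallskip

\emph{a)} The map $g$ is analytic on some nonempty open subset of $B$.

\emph{b)} If $g$ is analytic on $B$, then it is fractional linear along every $D$-line.
\end{proposition}

\noindent\textit{Proof.} Let $x_{1},x_{2},x_{3}\in B$ be points of a $D$-line $L$ having distinct values, and let $L'$ be the line containing these values. Let $N$ be the set of points $x\in B$, outside the closure of $g^{-1}(L')$, such that the three lines $xx_{i}$ are $D$-lines. It is open and disjoint from $L$, and its closure contains $L\cap B$. We first show:

\smallskip

$(\ast)$ \emph{Near any $p\in N$, the map $g$ is fractional linear along the lines of the plane $\Pi$ spanned by $L$ and $p$.}

\smallskip

Choose projective coordinates $(s,t)$ on $\Pi$, with $L$ at infinity and $p$ at the origin, such that the lines through $x_{1},x_{2},x_{3}$ are the level lines of $t$, $s$, $s+t$. Choose coordinates in the same way on the plane $\Pi'$ spanned by $L'$ and $g(p)$, using the points $g(x_{i})$. For $x\in N$, the points of $B$ on the line $xx_{i}$ are mapped into the line $g(x)g(x_{i})$. Moving from $(0,0)$ to $(s,0)$ and then to $(s,t)$, we see that a small coordinate square is mapped into $\Pi'-L'$. On this square $g$ respects the three families of level lines, so
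\[
g(s,t)=(\alpha(s),\beta(t)),\qquad\alpha(0)=\beta(0)=0,
\]
where $\alpha(s)+\beta(t)$ depends only on $s+t$. Therefore, near $0$, both $\alpha$ and $\beta$ coincide with one additive function $\R\rightarrow\R$, which we still call $\alpha$.

For small $\lambda$, the line $t=\lambda s$ is a $D$-line, and so
\[
\alpha(s)\,\alpha(\lambda u)=\alpha(u)\,\alpha(\lambda s)
\]
for all small $s,u,\lambda$. Both sides are $\mathbb{Q}$-linear in each variable, hence the identity holds for all real $s,u,\lambda$. If $\alpha(u)\neq0$ for some $u$, put $\mu(\lambda)=\alpha(\lambda u)/\alpha(u)$. Then $\alpha(\lambda s)=\mu(\lambda)\alpha(s)$, so $\mu$ is a field endomorphism of $\R$, that is, the identity. In any case $\alpha(s)=\kappa s$ for some $\kappa\in\R$. Thus, near $p$, the restriction of $g$ to $\Pi$ is constant or projective. This proves $(\ast)$.

\smallskip

a) The fibers of $g$ are nowhere dense. Put $B_{0}=B$. For $k=1,\dots,n$, apply Lemma \ref{simplex} b) and $(\ast)$ in $B_{k-1}$. We obtain a point $a_{k}\in B_{k-1}$ (namely $x_{1}$) and a ball $B_{k}\subset B_{k-1}$ on which $g$ is fractional linear along all lines through $a_{k}$. We take $B_{k}$ disjoint from the affine span of $a_{1},\dots,a_{k}$. Then $a_{1},\dots,a_{n}$ span a hyperplane missing $B_{n}$. Sending it to infinity, we find a coordinate box on which each component $h$ of $g$ is fractional linear in each variable separately.

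Such a function is analytic on a smaller box, by induction on the number of variables. Indeed, write it as $h(s,v)$, with $s$ real, and fix distinct $s_{1},s_{2},s_{3}$. After shrinking the range of $v$, the three functions $h_{i}=h(s_{i},\cdot)$ are analytic. If $h_{1}=h_{2}$ identically, then $h(s,v)=h_{1}(v)$. Otherwise, shrink again so that $h_{1}-h_{2}$ has no zeros. Then $h(\cdot,v)$ is the projective transformation sending each $s_{i}$ to $h_{i}(v)$, and it depends analytically on $v$. Treating the components one after another, we get a).

\smallskip

b) If $g$ is not constant on $L\cap B$, it takes three values there, and $(\ast)$ applies. With primes denoting derivatives in the direction of $L$, each component $h$ of $g$ satisfies $2h'h'''=3(h'')^{2}$ on $N$, and by continuity also on $L\cap B$. So, along $L$, the function $h$ is constant or has vanishing Schwarzian derivative. \hfill$\square$

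\subsection{Open families of arcs}

Let $U$, $\A$ and $f$ be as in the hypotheses of Theorem \ref{local}. From now on we assume that $\A$ contains all subarcs of its members. Adding them keeps the family open, because projective reparametrizations act continuously on parametrized circles. Balls in $\Omega_{q}$ refer to an arbitrary Euclidean structure.

\begin{lemma}
\label{chart}Let $I\in\A$ have endpoints $p$ and $q$. There are an arbitrarily small ball $B\subset\Omega_{q}$ centered at $p$ and an open set $D$ of prevalent directions, containing that of $I$, such that for each $D$-line $L$ meeting $B$ the set $(L\cap B)\cup\{q\}$ is mapped into a circle.
\end{lemma}

\noindent\textit{Proof.} In the affine space $\Omega_{q}$ we have $I-\{q\}=\{p+ty\mid t\geq0\}$. Since $\A$ is open, it contains $\{\tilde{p}+t\tilde{y}\mid t\geq0\}\cup\{q\}$ for all $\tilde{p}$ in the closure of a small ball $B$ and all $\tilde{y}$ near $y$. Let $D$ be the set of directions of these $\tilde{y}$. Each $L\cap B$ lies on one of those half lines. \hfill$\square$

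\bigskip

In particular, if $f$ omits the value $f(q)$ on a ball $B'\subset B$, then $f(B')\subset\Omega_{f(q)}$, and each $D$-segment in $B'$ is mapped into a line of $\Omega_{f(q)}$ with prevalent direction.

For an open set $W\subset U$, let $W^{+}$ be the set of endpoints of arcs of $\A$ whose other endpoint lies in $W$. It is open, and
\begin{equation}
W\neq\emptyset\ \text{ and }\ W^{+}\subset W\quad\text{imply}\quad W=U. \label{spread}
\end{equation}
Indeed, let $p\in U$ be in the closure of $W$, and take an arc of $\A$ with endpoints $p$ and $q$. Moving $p$ slightly while fixing $q$, we see that $q\in W^{+}\subset W$, and hence $p\in W^{+}\subset W$. So $W$ is closed in the connected set $U$.

\begin{lemma}
\label{continuation}If $f$ agrees with a standard embedding $\hat{\rho}$ on a nonempty open set, then it does so on $U$.
\end{lemma}

\noindent\textit{Proof.} Let $W$ be the interior of the set where $f=\hat{\rho}$, and let $q\in W^{+}$. Take $B\subset W$ and $D$ as in Lemma \ref{chart}, and two distinct parallel $D$-lines $L_{1},L_{2}$ meeting $B$. The circles $C_{i}=L_{i}\cup\{q\}$ meet only at $q$. The only circle containing $f(L_{i}\cap B)$ is $\hat{\rho}(C_{i})$. Hence
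\[
f(q)\in\hat{\rho}(C_{1})\cap\hat{\rho}(C_{2})=\{\hat{\rho}(q)\}.
\]
Thus $W^{+}\subset W$, and (\ref{spread}) applies. \hfill$\square$

\begin{lemma}
\label{intocircle}Let $O\subset U$ be an open set in which all fibers of $f$ are nowhere dense. Let $C'$ be a circle whose preimage is dense in some nonempty open set $O_{0}\subset O$. Then the interior $W$ of $O\cap f^{-1}(C')$ is nonempty, and $f(W^{+})\subset C'$.
\end{lemma}

\noindent\textit{Proof.} Take $q\in O_{0}$ with $f(q)\in C'$, and an arc of $\A$ in $O_{0}$ ending at $q$. Take $B\subset O_{0}$ and $D$ as in Lemma \ref{chart}, and a ball $B'\subset B$ missing the fiber through $q$. The set $S=B'\cap f^{-1}(C')$ is dense in $B'$. It is saturated, since two distinct values on $S$, together with $f(q)$, determine $C'$. By Lemma \ref{simplex} a), $W\neq\emptyset$.

Now let $q$ be any point of $W^{+}$, and take $B\subset W$ and $D$ as in Lemma \ref{chart}. By Lemma \ref{simplex} b), $f$ takes three distinct values on some $D$-segment in $B$. They belong to $C'$ and lie on a circle through $f(q)$. So $f(q)\in C'$. \hfill$\square$

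\subsection{Colorings of spheres}

This subsection is needed only for Theorem \ref{image} b).

\begin{lemma}
\label{span}Let $\psi$ be a map defined on a subset of a projective space, and let $\xi_{1},\dots,\xi_{k}$ have distinct values $v_{1},\dots,v_{k}$. Suppose that whenever two points have values $v_{i}\neq v_{j}$, the map $\psi$ is defined on the whole line joining them and takes only these two values on it. Then the $\xi_{i}$ are independent, and $\psi$ is defined on their span and takes only the values $v_{1},\dots,v_{k}$ there.
\end{lemma}

\noindent\textit{Proof.} By induction, the span of $\xi_{1},\dots,\xi_{k-1}$ carries only the values $v_{1},\dots,v_{k-1}$, so it does not contain $\xi_{k}$. Now join $\xi_{k}$ to each of its points. \hfill$\square$

\bigskip

The next result is due to Gibbons and Luo \cite{GL1}. We include a short proof, in which the cosets and the separating hypersphere come from theirs.

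\begin{lemma}
\label{colors}\emph{\cite{GL1}} If $S^{n}$, $n\geq2$, is colored so that no circle has more than three colors, then at most $n+2$ colors occur.
\end{lemma}

\noindent\textit{Proof.} Let $n=2$ and suppose that colors $1,\dots,5$ occur. Take a circle $X=X_{1}\cup X_{2}\cup X_{3}$ with colors $1,2,3$, numbered so that $X_{2}$ is infinite. Take a circle $Y=Y_{1}\cup Y_{4}\cup Y_{5}$ with colors $1,4,5$ through a point of $X_{1}$, and send this point to infinity, so that $X$ and $Y$ become lines. If they cross, identify $X-Y$ and $Y-X$ with the group $\R^{\ast}$, by signed distance from the crossing. If they are parallel, identify both with the group $\R$, by orthogonal projection. We write either group multiplicatively. The circle through distinct $x,x'\in X-Y$ and $y\in Y-X$ passes through $xx'/y\in Y$, and symmetrically.

Hence, for $x\in X_{2}$ and $x'\in X_{3}$, the involution $y\mapsto xx'/y$ preserves $Y_{4}$ and $Y_{5}$. Likewise, for $y\in Y_{4}$ and $y'\in Y_{5}$, the involution $x\mapsto yy'/x$ preserves $X_{2}$ and $X_{3}$. Composing two involutions of the same kind, we get
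\[
X_{i}X_{i}^{-1}\subset\mathrm{Stab}(Y_{k})\subset Y_{k}Y_{k}^{-1}\subset\mathrm{Stab}(X_{i})\subset X_{i}X_{i}^{-1}
\]
for $i=2,3$ and $k=4,5$. So these four sets are cosets of one infinite subgroup $\Gamma$, and $x^{2}\Gamma=yy'\Gamma=(x')^{2}\Gamma$. Thus multiplication by $x'/x$ is a projective transformation of $X$ which swaps $X_{2},X_{3}$ and preserves $X_{1}$. By symmetry, another one swaps $X_{1},X_{2}$ and preserves $X_{3}$. Their product $\sigma(\tau)=(a\tau+b)/(c\tau+d)$ permutes the three sets cyclically.

Choose $\gamma\in\Gamma$ of infinite order, acting as a translation or as a dilation of positive ratio, and represent it by a matrix of determinant one. No map $\sigma\gamma^{k}$, $k\in\mathbb{Z}$, has a fixed point, so the traces of their matrices are bounded. For a translation this forces $c=0$, so $\sigma$ fixes $\infty$. For a dilation it forces $a=d=0$, so $\sigma$ is an involution. Both are impossible.

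Now let $n\geq3$, and suppose that $n+3$ points of $S^{n}\subset\R^{n+1}$ have distinct colors. By induction, any $n+2$ of them are affinely independent. So they satisfy an affine relation with nonzero coefficients, two of which have the same sign. The open chord between the corresponding points $a,b$ meets the hyperplane spanned by the others. After a M\"{o}bius transformation, $b=-a$ and the other $n+1$ points span a great hypersphere $H$. By induction, $H$ has only their $n+1$ colors. Antipodal points of $H$ lie on a circle with $a$ and $b$, so they have the same color. A great circle of $H$ lies on a $2$-sphere with $a$ and $b$, so it has at most two colors. By Lemma \ref{span}, the space $H/\{\pm1\}=\R P^{n-1}$ has $n+1$ independent points, a contradiction. \hfill$\square$

\bigskip

We shall also use the six point theorem of Gibbons and Webb (Theorem 1 of \cite{GW}, in the form recalled in \cite{GL2}).

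\begin{theorem}
\label{six}\emph{\cite{GW}} Let $f:S^{2}\rightarrow S^{m}$, $m\geq2$, be circle preserving. If its image has at least six points and is not contained in the union of a circle and a point, then $f$ is a M\"{o}bius map onto a $2$-sphere.
\end{theorem}

As observed in \cite{GL1}, the requirement of six points can be dropped. Indeed, if there are exactly five values, then four of them lie on a circle by Lemma \ref{colors}. In particular, \emph{a circle preserving map between spheres sends each $2$-sphere into a $2$-sphere.}

\section{Proofs of the theorems}

\noindent\textit{Proof of Theorem \ref{local}.} The implication a) $\Rightarrow$ b) follows from Proposition \ref{standard}, since $\dim M\geq2$.

To see that b) $\Rightarrow$ c), suppose that the preimage of a circle $C'$ is somewhere dense. By Lemma \ref{intocircle} with $O=U$, the interior $W$ of $f^{-1}(C')$ is nonempty and contains $W^{+}$. Then $f(U)\subset C'$ by (\ref{spread}), contrary to b).

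It remains to prove c) $\Rightarrow$ a). Let $O$ be the open set given by c). The fibers of $f$ are nowhere dense in $O$ as well.

\smallskip

\emph{Step 1: analyticity on an open set.} Apply Lemma \ref{chart} to an arc of $\A$ contained in $O$, with $B\subset O$, and take a ball $B'\subset B$ on which $f$ omits the value $f(q)$. By the comment following that lemma, $f:B'\rightarrow\Omega_{f(q)}$ satisfies the hypothesis of Proposition \ref{regular}. So $f$ is analytic on a nonempty connected open set $O_{1}\subset O$.

\smallskip

\emph{Step 2: parametrizations are preserved.} Let $\mathcal{Q}$ be the set of parametrized circles $c$ such that $c([0,\infty])$ belongs to $\A$, lies in $O_{1}$, and has distinct values of $f$ at its endpoints. This set is open. It is nonempty, for otherwise the fiber through one endpoint of an arc of $\A$ in $O_{1}$ would contain a neighborhood of the other.

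Let $c\in\mathcal{Q}$, $p=c(0)$ and $q=c(\infty)$. By continuity, $f$ omits the value $f(q)$ near $p$. By Lemma \ref{chart} and Proposition \ref{regular} b), for $t$ near $0$ the curve $f(c(t))$ is fractional linear, with values in a line of $\Omega_{f(q)}$ of prevalent direction. It is not constant there, because $f\circ c$ is analytic and nonconstant on $[0,\infty]$. So $f\circ c$ agrees near $0$ with a parametrized circle $c'$ of $M'$. By analyticity,
\begin{equation}
f(c(t))=c'(t)\qquad\text{for all }t\in[0,\infty]. \label{param}
\end{equation}

\emph{Step 3: the homomorphism.} Denote by $X^{\ast}$ the vector field induced on $M$ or $M'$ by an element $X$ of the corresponding Lie algebra. Call $(X,X')\in\g\oplus\g'$ \emph{related} if $df\circ X^{\ast}=(X')^{\ast}\circ f$ on $O_{1}$. The related pairs form a subalgebra.

For $c\in\mathcal{Q}$, with $p,q$ as above, set
\[
Z_{c}=(z,z')=\left(z(p,q),\,z(f(p),f(q))\right).
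\]
We have $e^{sz}c(1)=c(e^{-s})$ and $e^{sz'}c'(1)=c'(e^{-s})$. Hence (\ref{param}) gives $f(e^{sz}r)=e^{sz'}f(r)$ for $r=c(1)$ and all real $s$. Since $\mathcal{Q}$ is open, we may move $r$ in an open set while fixing $p$ and $q$. Differentiating at $s=0$ and using analyticity, we find that $Z_{c}$ is related. Therefore the subalgebra $\h$ generated by all the $Z_{c}$ consists of related pairs. We show that it is the graph of a homomorphism.

First, the projection $\h\rightarrow\g$ is onto. Indeed, $kc\in\mathcal{Q}$ for all $k\in\Inn(\g)$ near the identity, so a linear form vanishing on the image vanishes on $kz$ for these $k$. By analyticity it vanishes on the whole orbit of $z$, which spans the simple algebra $\g$.

Second, the kernel of this projection is central in $\h$. If $(0,X')\in\h$, then $(X')^{\ast}$ vanishes on $f(O_{1})$. So, for each $c\in\mathcal{Q}$, we have $X'\in f(p)\cap f(q)$, and $(0,X')$ commutes with $Z_{c}$.

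Third, $\h=[\h,\h]$. For $c\in\mathcal{Q}$, the values of $f$ at $c(0),c(1),c(\infty)$ are pairwise opposite, by (\ref{param}). So the subarcs $c([0,1])$ and $c([1,\infty])$, with the induced orientations, are given by elements $c_{1},c_{2}$ of $\mathcal{Q}$. Lemma \ref{bracket}, applied in $M$ and in $M'$, yields
\[
[Z_{c}-Z_{c_{1}},\,Z_{c_{2}}-Z_{c}]=2Z_{c}.
\]

By Levi's theorem and the first two properties, $\h$ is the direct sum of a copy of $\g$ and the central kernel. By the third, the kernel is zero. So $\h$ is the graph of a homomorphism $\rho:\g\rightarrow\g'$, which satisfies $\rho(z(p,q))=z(f(p),f(q))$ for all $c\in\mathcal{Q}$. By (\ref{rhohat}), $f=\hat{\rho}$ on the nonempty open set $\{c(0)\mid c\in\mathcal{Q}\}$. Lemma \ref{continuation} completes the proof. \hfill$\square$

\bigskip

For the family of all arcs of $M$ we have $W^{+}=M$ for every nonempty open set $W$, because each $\Omega_{q}$ is dense. Hence Lemma \ref{intocircle} and the implication c) $\Rightarrow$ a) give the following.

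\begin{proposition}
\label{global}Let $\dim M\geq2$ and let $f:M\rightarrow M'$ be circle preserving, with image not contained in a circle. If there is a nonempty open set in which all fibers of $f$ are nowhere dense, then $f$ is a standard embedding.
\end{proposition}

\noindent\textit{Proof of Theorem \ref{image} a).} If $f$ is standard, then each point of $f(M)$ fails to be opposite to some other one, by Lemma \ref{nullline} and Proposition \ref{standard}.

Suppose that $f$ is not standard. If $f(M)$ lies in a circle, its points are pairwise opposite. Otherwise, by Theorem \ref{local}, some fiber $f^{-1}(v)$ is somewhere dense. For any $q\in M$, this fiber meets the open dense set $\Omega_{q}$, and so it meets a circle through $q$. Then $f(q)$ and $v$ lie on a common circle, so they are equal or opposite. Thus $v$ is opposite to all other points of $f(M)$. \hfill$\square$

\bigskip

\noindent\textit{Proof of Theorem \ref{image} b).} By (\ref{affine}), a standard embedding $S^{j}\rightarrow S^{m}$ becomes an injective affine map under suitable stereographic projections. So its image is a $j$-sphere, and the condition is necessary.

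Conversely, assume that $f(S^{n})$ is not contained in the union of an $(n-1)$-sphere and a point. We regard the spheres as quadrics in $\R P^{n+1}$ and $\R P^{m+1}$, and write $\langle\,\cdot\,\rangle$ for projective span. Then $f$ takes at least $n+3$ values and $\dim\langle f(S^{n})\rangle\geq n+1$.

Call a $j$-sphere $\Sigma\subset S^{n}$ \emph{good} if $j=1$ and $f$ takes at least four values on $\Sigma$, or if $j\geq2$ and $f|_{\Sigma}$ is standard. By Lemma \ref{colors}, there is a good circle. Let $\Sigma$ be a good sphere of the largest dimension $j$, and let $\Sigma'$ be the $j$-sphere containing $f(\Sigma)$. We suppose that $j<n$ and reach a contradiction.

\smallskip

\emph{Step 1: on each $(j+1)$-sphere $\Pi\supset\Sigma$, the map $f$ takes at most one value outside $\Sigma'$.} (For $j\geq2$, compare Section 3 of \cite{GL2}.)

Let $j=1$. A M\"{o}bius map is standard, by Theorem \ref{local}, and $\Pi$ is not good. So $f(\Pi)$ lies in the union of a circle and a point, by Theorem \ref{six} and the comment after it. That circle contains three points of $f(\Sigma)$, hence it is $\Sigma'$.

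Let $j\geq2$, and suppose that $a,b\in\Pi$ have distinct values outside $\Sigma'$. If $E$ is a circle through $f(a)$, then $\Sigma\cap f^{-1}(E)$ has at most two points, since $f|_{\Sigma}$ is injective. Let $O$ be the nonempty open set of those $x\in\Pi-\{a,b\}$ for which the circle through $a,b,x$ meets $\Sigma$ twice.

If $x\in O$ has a value $v\neq f(a),f(b)$, this circle is mapped into the circle $E$ through $f(a),f(b),v$, so it passes through $\Sigma\cap f^{-1}(E)$. Thus $O\cap f^{-1}(v)$ lies in at most two circles. Next, fix $y\in\Sigma$ and let $E$ be the circle through $f(a),f(b),f(y)$. If $x\in\Pi$ and $f(x)=f(b)$, the circle through $a,y,x$ is mapped into $E$. So it is tangent to $\Sigma$ at $y$, or it passes through the other point of $\Sigma\cap f^{-1}(E)$, if there is one. Sending $a$ to infinity, we see that such points $x$ lie in the union of a hyperplane and a line. The value $f(a)$ is treated symmetrically.

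Hence all fibers of $f|_{\Pi}$ are nowhere dense in $O$. By Proposition \ref{global}, $\Pi$ is good, contrary to the choice of $j$. This proves Step 1.

\smallskip

Let $\pi:\R P^{n+1}-\langle\Sigma\rangle\rightarrow\R P^{n-j-1}$ be the projection with center $\langle\Sigma\rangle$, and let $T=f^{-1}(S^{m}-\Sigma')$. By Step 1, there is a map $\psi$ defined on $\pi(T)$ such that $f=\psi\circ\pi$ on $T$.

\smallskip

\emph{Step 2: let $x_{1},x_{2}\in T$ have distinct values, spanning a line $\ell'$ disjoint from $\langle\Sigma'\rangle$. Then $\psi$ is defined on the whole line $\langle\pi x_{1},\pi x_{2}\rangle$ and takes only the values $f(x_{1}),f(x_{2})$ on it.}

Since $\pi x_{1}\neq\pi x_{2}$, the line $\ell=\langle x_{1},x_{2}\rangle$ is disjoint from $\langle\Sigma\rangle$. Take four points $y_{1},\dots,y_{4}$ with distinct values, in cyclic order on a circle of $\Sigma$, and put
\[
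w_{1}=\langle y_{1},y_{3}\rangle\cap\langle y_{2},y_{4}\rangle,\qquad w_{2}=\langle y_{1},y_{2}\rangle\cap\langle y_{3},y_{4}\rangle .
\]
Neither point is on $S^{n}$, and $w_{1}$ is inside it. Define $w_{1}',w_{2}'$ by the same formulas from the four concyclic points $f(y_{k})$. They are distinct points of $\langle\Sigma'\rangle-S^{m}$.

Let $C_{i}=S^{n}\cap\langle w_{i},\ell\rangle$. The circle $C_{1}$ lies on the two $2$-spheres cut out by $\langle y_{1},y_{3},\ell\rangle$ and $\langle y_{2},y_{4},\ell\rangle$. As $f$ sends $2$-spheres into $2$-spheres,
\[
f(C_{1})\subset\langle f(y_{1}),f(y_{3}),\ell'\rangle\cap\langle f(y_{2}),f(y_{4}),\ell'\rangle=\langle w_{1}',\ell'\rangle .
\]
Similarly, $f(C_{2})\subset\langle w_{2}',\ell'\rangle$. The plane $\langle w_{i}',\ell'\rangle$ meets $\langle\Sigma'\rangle$ only at $w_{i}'$, which is not on $S^{m}$. Hence $C_{i}\subset T$.

Let $u$ be a point of the open chord from $x_{1}$ to $x_{2}$. Since $u$ is inside the sphere, the line $\langle w_{i},u\rangle$ meets $C_{i}$, at a point with projection $\pi u$. So $\psi(\pi u)$ is defined and belongs to
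\[
S^{m}\cap\langle w_{1}',\ell'\rangle\cap\langle w_{2}',\ell'\rangle=S^{m}\cap\ell'=\{f(x_{1}),f(x_{2})\}.
\]
This settles one of the two segments from $\pi x_{1}$ to $\pi x_{2}$. Let $\tilde{x}_{2}$ be the second point of $S^{n}$ on the line $\langle w_{1},x_{2}\rangle$. It lies in $C_{1}\subset T$ and has the same projection as $x_{2}$, hence the same value. Since $w_{1}$ is between $x_{2}$ and $\tilde{x}_{2}$, the chord from $x_{1}$ to $\tilde{x}_{2}$ projects onto the other segment. Applying the argument to $x_{1},\tilde{x}_{2}$ proves Step 2.

\smallskip

Finally, since $\dim\langle f(S^{n})\rangle\geq n+1$ and $\dim\langle\Sigma'\rangle=j+1$, there are $x_{1},\dots,x_{n-j}\in T$ whose values are independent modulo $\langle\Sigma'\rangle$. By Step 2 and Lemma \ref{span}, the points $\pi x_{k}$ span $\R P^{n-j-1}$ and $\psi$ takes only the values $f(x_{k})$. Therefore
\[
f(S^{n})\subset\Sigma'\cup\{f(x_{1}),\dots,f(x_{n-j})\}.
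\]
But $\Sigma'$ and the first $n-j-1$ of these points lie on an $(n-1)$-sphere. This contradicts the assumption. Hence $j=n$, and $f$ is standard. \hfill$\square$

\bigskip

\noindent\textit{Proof of Corollary \ref{cor}.} Clearly a) implies the other assertions. By Theorem \ref{image}, whether $f\in G$ depends only on $f(M)$, and a surjective map has the same image as the identity. So b) $\Rightarrow$ a). The implication c) $\Rightarrow$ a) is contained in Theorem \ref{local}.

Assume d). We claim that $f$ is locally constant on any open set $O$ which is mapped into a circle $C'$. Let $p\in O$. The open set $f^{-1}(M-C')$ is nonempty, so it contains a point $q$ opposite to $p$. Let $B\subset O\cap\Omega_{q}$ be a ball centered at $p$. A segment in $B$ with prevalent direction is mapped both into $C'$ and into a circle through $f(q)$. So $f$ takes at most two values on it, and only one by continuity. As the prevalent directions are dense, $f$ is constant on $B$, as claimed.

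Suppose that $f\notin G$. Then assertion c) of Theorem \ref{local} fails. Since preimages of circles are closed, the claim shows that $f$ is locally constant on an open dense set $W$. As $f$ is continuous and nonconstant, $f(W)$ is infinite. So we can choose three pairwise opposite points of $W$ with distinct values. The circles through all nearby triples are mapped into one and the same circle, and they fill a neighborhood of the circle $C$ through the chosen points. By the claim, $f$ is constant on $C$, a contradiction. \hfill$\square$

\section{Examples\label{examples}}

\subsection{Circles of a single type}

Each $\Inn(\g)$-orbit of parametrized circles is open. This follows from (F1), since $[p\cap q,y]\supset(\ad_{y})^{2}p^{\bot}=q^{\bot}$ for a prevalent $y\in q^{\bot}$. So in Theorem \ref{local} it suffices to test arbitrarily short arcs of the circles in one orbit.

For the Lagrangian Grassmannian of $\R^{2n}$, $n\geq2$, the space $\Omega_{q}$ consists of the real symmetric $n\times n$ matrices, and the prevalent ones are the invertible ones. It is enough to test the circles with definite direction. The inclusion of this space in the Grassmannian of $n$-planes of $\R^{2n}$ is a standard embedding, induced by $sp(2n,\R)\subset sl(2n,\R)$.

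\subsection{Degenerate maps in higher rank}

Suppose that $M$ is not a sphere, and let $S\subset M$ be the line of pairwise nonopposite points constructed in Lemma \ref{nullline}. Each circle meets $S$ at most once.

Let $Y\subset M'$ be any set having a point $v$ opposite to all its other points. Map $S$ onto $Y$ arbitrarily, and map $M-S$ to $v$. The image of a circle is then one point or two opposite points. So this map is circle preserving and has image $Y$. Together with Theorem \ref{image} a), this determines the images of all nonstandard circle preserving maps on $M$. The choice $Y=\Omega_{v}\cup\{v\}$ shows that surjectivity in Corollary \ref{cor} cannot be weakened to having an image which contains an open dense set.

Next, take opposite points $v,w\in M$. Map $S$ bijectively onto $\Omega_{v}\cap\Omega_{w}$, split $M-S$ into two dense sets, and map these to $v$ and $w$. Each circle is sent to at most three pairwise opposite points, so the map is circle preserving. Its image lies in no circle, and no fiber has interior points. Thus in Theorem \ref{local} b) it is not enough to ask that the fibers have empty interior.

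\subsection{Degenerate maps of spheres}

Map a hypersphere $H\subset S^{n}$ onto an $(n-1)$-sphere $H'\subset S^{m}$ by a M\"{o}bius map, and map $S^{n}-H$ to a point $v$. A circle not contained in $H$ receives at most three values. So the map is circle preserving, with image $H'\cup\{v\}$, and every union excluded in Theorem \ref{image} b) occurs.

\end{document}
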